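\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz-cd}
\usepackage[top=3.75cm, bottom=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Dbcoh}{D^b_{\operatorname{coh}}}
\newcommand{\Dqc}{D_{\operatorname{Qcoh}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\stacks}[1]{\cite[\href{https://stacks.math.columbia.edu/tag/#1}{Tag #1}]{Stacks}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
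\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{intronot}{Notation}

\title[D\'{e}vissage along the singular locus]{An elementary proof of d\'{e}vissage \\ along the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Dey and Lank showed that every bounded complex of coherent sheaves on a Noetherian scheme is finitely built by a generator of the perfect complexes and its restrictions to integral closed subschemes of the singular locus. We give a short proof of their theorem in its full generality. It consists of clearing denominators, taking cones of ring elements, and Noetherian induction. It uses no local-to-global principle, compact generation, or localization theorem, and it does not assume the affine case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns what must be added to the perfect complexes on a Noetherian scheme $X$ in order to generate $\Dbcoh(X)$. Following \cite{BVdB}, a collection of objects \textit{classically generates} a triangulated category if every object is obtained from it by finitely many shifts, cones, and direct summands. Nothing needs to be added when $X$ is regular. In general, one expects the missing objects to live on the singular locus $\sing(X)$, the set of points whose local ring is not regular.

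This was confirmed in stages. Over a Noetherian ring it is a theorem of Takahashi \cite[Corollary 4.3]{Takahashi}, preceded by a result of Schoutens for modules \cite{Schoutens}. Orlov \cite[Proposition 2.7]{Orlov} and Chen \cite[Theorem 1.3]{Chen} treated separated schemes of finite dimension with enough vector bundles, by truncating a locally free resolution. Related localization sequences for singularity categories appear in \cite[\S 6]{Krause} and \cite[\S 7]{JYZ}. The following statement, which covers all Noetherian schemes, is the main theorem of Dey and Lank \cite[Theorem 3.3]{DL}.

\begin{introthm}[see Theorem~\ref{thm:devissage}]
    \label{introthm:devissage}
    Let $P$ classically generate $\Perf(X)$, where $X$ is a Noetherian scheme. Let $i\colon Z\to X$ range over the integral closed subschemes contained in $\sing(X)$. Then $P$ and the complexes $\mathbf{R}i_\ast\mathbf{L}i^\ast P$ classically generate $\Dbcoh(X)$.
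\end{introthm}

The proof in \cite{DL} applies Takahashi's theorem on an affine cover, and returns to $X$ by the local-to-global principle of \cite[Theorem 1.7]{BILMP}. That principle rests in turn on compact generation of the homotopy category of injective sheaves \cite{Krause}, on Stevenson's theory of tensor actions \cite{Stevenson}, and on Neeman's localization theorem \cite{Neeman}.

Our purpose is to give a proof that needs none of these results. For a complex $E$, let $E^{(n)}$ be the result of applying the operation $E\mapsto E\oplus E[1]$ a total of $n$ times. We construct the following morphism by hand.

\begin{introprop}[see Proposition~\ref{prop:global}]
    \label{introprop:global}
    Let $U$ be an open subset of a Noetherian scheme $X$. If $E\in\Dqc(X)$ is perfect on $U$, then for some $n$ there is a morphism $Q\to E^{(n)}$, with $Q$ perfect on $X$, which is an isomorphism over $U$.
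\end{introprop}

Theorem~\ref{introthm:devissage} follows by taking $U$ to be the largest open subset on which a given $E\in\Dbcoh(X)$ is perfect. The cone of $Q\to E^{(n)}$ is then supported on $\sing(X)$, and ordinary d\'{e}vissage of coherent sheaves applies to it.

The construction has three steps. Over a ring, clearing denominators produces a morphism $Q\to E$ which is an isomorphism at one chosen point of $U$, and passing to $E^{(n)}$ lets us confine $Q$ to any closed subset supporting $E$ (Lemma~\ref{lem:point}). Taking the cone therefore shrinks the support, so Noetherian induction moves it off $U$ (Lemma~\ref{lem:affine}). Finally, a complex on an affine open subset of $X$ which vanishes over $U$ can be pushed forward to $X$ without changing anything over $U$. Hence the affine opens can be treated one after another.

We claim no novelty for the statement of Proposition~\ref{introprop:global}. It is a form of the extension theorem of Thomason and Trobaugh \cite[\S 5]{TT}, which we prove rather than quote. The use of $E\oplus E[1]$ and the device of adding one affine open at a time are familiar from \cite{TT,Neeman,BVdB}. Koszul complexes are used to control supports in \cite[Lemma 2.6]{Orlov} and in \cite{Takahashi}. What we contribute is the direct route to Theorem~\ref{introthm:devissage}, and in particular the induction that removes one point at a time from the support. Remark~\ref{rmk:compare} explains what this saves over a proof through \cite{TT}.

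\begin{intronot}
    For a Noetherian scheme $X$ and a commutative Noetherian ring $R$, we write:
    \begin{enumerate}
        \item $\Dqc(X)$ for the derived category of complexes of $\mathcal{O}_X$-modules with quasi-coherent cohomology
        \item $\Dbcoh(X)$ for its full subcategory of complexes with bounded coherent cohomology
        \item $\Perf(X)\subseteq\Dbcoh(X)$ for the perfect complexes, i.e.\ those locally quasi-isomorphic to bounded complexes of finite free modules
        \item $D(R)$ for the derived category of all $R$-modules.
    \end{enumerate}
    We do not assume that $X$ is separated or finite dimensional, or that $\sing(X)$ is closed.
\end{intronot}

\section{Generation}
\label{sec:generation}

This section fixes terminology and lists the background that will be used. Throughout, $X$ is a Noetherian scheme and $R$ is a commutative Noetherian ring.

\begin{definition}
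    Let $\mathcal{S}$ be a collection of objects in a triangulated category $\mathcal{T}$.
    \begin{enumerate}
        \item A \textbf{thick} subcategory is a strictly full triangulated subcategory closed under direct summands. The smallest one containing $\mathcal{S}$ is written $\langle\mathcal{S}\rangle$.
        \item The objects of $\langle\mathcal{S}\rangle$ are \textbf{finitely built} by $\mathcal{S}$. If all objects of $\mathcal{T}$ are, then $\mathcal{S}$ \textbf{classically generates} $\mathcal{T}$.
    \end{enumerate}
\end{definition}

\begin{definition}
    Let $E$ be an object of $\Dqc(X)$.
    \begin{enumerate}
        \item The \textbf{support} of $E$ is $\Supp(E):=\{p\in X : E_p\not\cong 0\}$. It is closed when $E\in\Dbcoh(X)$. We say $E$ is \textbf{supported on} any subset containing $\Supp(E)$.
        \item Set $E^{(0)}:=E$ and $E^{(n+1)}:=E^{(n)}\oplus E^{(n)}[1]$, and likewise for morphisms.
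    \end{enumerate}
\end{definition}

Thus $E^{(n)}$ is a finite sum of shifts of $E$ having $E$ as a summand. We have $(E^{(n)})^{(m)}=E^{(n+m)}$, and $\cone(u^{(n)})\cong\cone(u)^{(n)}$ for every morphism $u$.

\begin{remark}
    Besides the axioms of a triangulated category, we use the following standard facts.
    \begin{enumerate}[label=(F\arabic*), ref=(F\arabic*)]
        \item\label{F:affine} $\Dqc(\Spec R)$ is equivalent to $D(R)$, and perfect complexes correspond to bounded complexes of finite projective modules; see \stacks{06Z0} and \stacks{08EB}. For such a complex $Q$, any $E\in D(R)$, and any multiplicative set $S\subseteq R$, we have
        \begin{displaymath}
            S^{-1}\Hom_{D(R)}(Q,E)=\Hom_{D(S^{-1}R)}(S^{-1}Q,S^{-1}E),
        \end{displaymath}
        since both sides are $H^0(Q^\vee\otimes_R S^{-1}E)$.
        \item\label{F:push} If $j\colon V\to X$ is an open immersion, then $\mathbf{R}j_\ast$ preserves quasi-coherence of cohomology \stacks{08D5}, is right adjoint to restriction, and commutes with restriction to open subsets $U$ of $X$. In particular, $(\mathbf{R}j_\ast T)|_V=T$, and $(\mathbf{R}j_\ast T)|_U=0$ whenever $T|_{U\cap V}=0$.
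        \item\label{F:regular} Finite modules over a regular local ring have finite projective dimension. So $E_p$ is perfect whenever $E\in\Dbcoh(X)$ and $p\notin\sing(X)$.
        \item\label{F:filtration} A coherent sheaf on $X$ has a finite filtration with quotients of the form $i_\ast\mathcal{I}$, where $i\colon Z\to X$ is an integral closed subscheme and $\mathcal{I}\subseteq\mathcal{O}_Z$ is a nonzero coherent ideal \stacks{01YF}.
    \end{enumerate}
\end{remark}

The last fact gives ordinary d\'{e}vissage in the following form.

\begin{lemma}\label{lem:ordinary}
    Each $E\in\Dbcoh(X)$ is finitely built by the sheaves $i_\ast\mathcal{O}_Z$, where $i\colon Z\to X$ ranges over the integral closed subschemes contained in $\Supp(E)$.
\end{lemma}

\begin{proof}
    Use Noetherian induction on $\Supp(E)$. By the truncation triangles and \ref{F:filtration}, $E$ is finitely built by sheaves $i_\ast\mathcal{I}$ with $Z\subseteq\Supp(E)$. Each of these is finitely built by $i_\ast\mathcal{O}_Z$ and $i_\ast(\mathcal{O}_Z/\mathcal{I})$. The support of the latter is a proper subset of $Z$, so the induction hypothesis applies to it.
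\end{proof}

\section{Results}
\label{sec:results}

We now carry out the three steps described in \S\ref{sec:intro}, beginning at a single point. No finiteness is assumed of the cohomology of $E$ until Theorem~\ref{thm:devissage}.

\begin{lemma}\label{lem:point}
    Let $E\in D(R)$ be supported on $Z=V(f_1,\ldots,f_n)$, where $n\geq 0$, and let $p$ be a prime such that $E_p$ is perfect over $R_p$. Then there are a perfect complex $Q$ supported on $Z$ and a morphism $u\colon Q\to E^{(n)}$ such that $u_p$ is an isomorphism.
\end{lemma}

\begin{proof}
    We induct on $n$. Suppose $n=0$, so that $Z=\Spec R$. By \ref{F:affine}, if $Q$ is perfect and $G\in D(R)$, then every morphism $Q_p\to G_p$ is, up to a unit of $R_p$, the localization of a morphism $Q\to G$. Hence the objects of $D(R_p)$ isomorphic to the localization of a perfect complex are closed under shifts and cones. They include $R_p$, and so they include every bounded complex of finite free $R_p$-modules. As $R_p$ is local, $E_p$ is isomorphic to such a complex. This gives an isomorphism $Q_p\to E_p$ with $Q$ perfect, and clearing its denominator gives $u$.

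    Suppose $n>0$, and put $G=E^{(n-1)}$. The induction hypothesis provides $u\colon Q\to G$, an isomorphism at $p$, with $Q$ perfect and supported on $V(f_1,\ldots,f_{n-1})$. Inverting $f_n$ kills $G$, so by \ref{F:affine} some positive power $f$ of $f_n$ satisfies $fu=0$. Let $Q'$ be the cone of $f\colon Q\to Q$. It is perfect and supported on $\Supp(Q)\cap V(f_n)\subseteq Z$. Its defining triangle, rotated once, is the top row below, and the bottom row is the split triangle:
    \begin{displaymath}
        \begin{tikzcd}
            Q \arrow[r, "\alpha"] \arrow[d, "u"'] & Q' \arrow[r, "\beta"] \arrow[d, dashed, "{u'}"] & {Q[1]} \arrow[r, "-f"] \arrow[d, "{u[1]}"] & {Q[1]} \arrow[d, "{u[1]}"] \\
            G \arrow[r] & {G\oplus G[1]} \arrow[r] & {G[1]} \arrow[r, "0"] & {G[1].}
        \end{tikzcd}
    \end{displaymath}
    Since $fu=0$, the right square commutes and $u=v\circ\alpha$ for some $v\colon Q'\to G$. Set $u'=(v,\,u[1]\circ\beta)$. The middle square commutes by definition, and the left one because $\beta\circ\alpha=0$. This is a morphism of triangles in which $u$ and $u[1]$ are isomorphisms at $p$. Hence so is $u'\colon Q'\to G\oplus G[1]=E^{(n)}$.
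\end{proof}

Next we pass from a point to an open subset.

\begin{lemma}\label{lem:affine}
    Let $E\in D(R)$ be perfect on an open subset $U$ of $\Spec R$. Then for some $n$ there is a morphism $t\colon E^{(n)}\to T$ in $D(R)$ with perfect cone and with $T|_U=0$.
\end{lemma}

\begin{proof}
    Consider all morphisms $t\colon E^{(n)}\to T$ with perfect cone, for all $n$; the identity of $E$ is one. For each of them $T|_U$ is perfect. As $\Spec R$ is Noetherian, we may choose $t$ so that the closure $Z$ of $\Supp(T)$ is minimal. We claim that $Z\cap U=\emptyset$.

    Suppose $p\in Z\cap U$. Lemma~\ref{lem:point}, applied to $T$, yields a distinguished triangle
    \begin{displaymath}
        Q\to T^{(m)}\to T'\to Q[1]
    \end{displaymath}
    in which $Q$ is perfect, all terms are supported on $Z$, and $T'_p=0$. Both morphisms in $E^{(n+m)}\to T^{(m)}\to T'$ have perfect cone, so their composite does too, by the octahedral axiom. In particular $T'|_U$ is perfect, so its support is closed in $U$, and $T'$ vanishes on a neighborhood of $p$. The closure of $\Supp(T')$ is therefore contained in $Z\setminus\{p\}$, which contradicts minimality.
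\end{proof}

The third step passes from affine schemes to arbitrary ones.

\begin{proposition}\label{prop:global}
    Let $E\in\Dqc(X)$ be perfect on an open subset $U$ of $X$. Then for some $n$ there is a morphism $Q\to E^{(n)}$, with $Q\in\Perf(X)$, which is an isomorphism over $U$.
\end{proposition}

\begin{proof}
    Consider the open subsets $W\supseteq U$ for which there is a morphism $Q\to E^{(n)}$ in $\Dqc(X)$, for some $n$, that is an isomorphism over $U$ and has $Q|_W$ perfect. The identity of $E$ shows that $U$ is one. As $X$ is Noetherian, we may choose a maximal such $W$, together with $Q\to E^{(n)}$. We claim that $W=X$.

    If not, take an affine open $j\colon V\to X$ not contained in $W$. Lemma~\ref{lem:affine}, applied to $Q|_V$, gives $t\colon Q^{(m)}|_V\to T$ with perfect cone and with $T|_{W\cap V}=0$. Complete the adjoint of $t$ to a distinguished triangle
    \begin{displaymath}
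        Q'\to Q^{(m)}\to\mathbf{R}j_\ast T\to Q'[1]
    \end{displaymath}
    in $\Dqc(X)$, and apply \ref{F:push}. Over $W$ the third term vanishes, so $Q'\to Q^{(m)}$ is an isomorphism there. Over $V$ the second morphism is $t$, so $Q'|_V$ is perfect. Thus $Q'$ is perfect on $W\cup V$, and the composite $Q'\to Q^{(m)}\to E^{(n+m)}$ is an isomorphism over $U$. This contradicts maximality.
\end{proof}

\begin{theorem}[Dey--Lank]\label{thm:devissage}
    Let $P$ classically generate $\Perf(X)$, where $X$ is a Noetherian scheme. Let $i\colon Z\to X$ range over the integral closed subschemes contained in $\sing(X)$. Then $P$ and the complexes $\mathbf{R}i_\ast\mathbf{L}i^\ast P$ classically generate $\Dbcoh(X)$.
\end{theorem}

\begin{proof}
    Let $\mathcal{T}$ be the thick subcategory of $\Dbcoh(X)$ that these objects generate. It contains $\langle P\rangle=\Perf(X)$. Applying the exact functor $\mathbf{R}i_\ast\mathbf{L}i^\ast$ to $\mathcal{O}_X\in\langle P\rangle$ shows that it contains $i_\ast\mathcal{O}_Z$ for each $Z$ in the statement. By Lemma~\ref{lem:ordinary}, it then contains every object of $\Dbcoh(X)$ supported on $\sing(X)$.

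    Let $E\in\Dbcoh(X)$, and let $U$ be the largest open subset on which $E$ is perfect. If $p\notin\sing(X)$, then $E_p$ is perfect by \ref{F:regular}. On an affine neighborhood of $p$, the case $n=0$ of Lemma~\ref{lem:point} gives a morphism from a perfect complex to $E$ whose cone vanishes at $p$. This cone has bounded coherent cohomology, so it vanishes near $p$, and hence $p\in U$. Therefore $X\setminus U\subseteq\sing(X)$.

    By Proposition~\ref{prop:global}, there is a distinguished triangle
    \begin{displaymath}
        Q\to E^{(n)}\to T\to Q[1]
    \end{displaymath}
    with $Q$ perfect and $T$ supported on $X\setminus U$. The first two terms lie in $\Dbcoh(X)$, hence so does $T$. Thus $Q$ and $T$ belong to $\mathcal{T}$. It follows that $E^{(n)}$ does, and so does its summand $E$.
\end{proof}

\begin{remark}\label{rmk:sharper}
    The proof also locates the generators needed for a given $E$. Namely, $E$ is finitely built by $\Perf(X)$ and the sheaves $i_\ast\mathcal{O}_Z$ with $Z$ integral and contained in the closed set where $E$ is not perfect.
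\end{remark}

\begin{example}
    Two known special cases can be read off.
    \begin{enumerate}
        \item For $X=\Spec R$ and $P=R$, we recover Takahashi's theorem: $R$ and the modules $R/\mathfrak{p}$ with $R_\mathfrak{p}$ not regular classically generate $\Dbcoh(X)$. Here Lemma~\ref{lem:affine} already supplies the required triangle.
        \item If $\sing(X)$ consists of finitely many closed points, then by Remark~\ref{rmk:sharper} the sum of $P$ and the skyscraper sheaves of their residue fields is a classical generator for $\Dbcoh(X)$. This is the generator for isolated singularities found in \cite{DL}.
    \end{enumerate}
\end{example}

\begin{remark}\label{rmk:compare}
    One could instead deduce Theorem~\ref{thm:devissage} by quoting the extension theorem of \cite[\S 5]{TT}, together with the fact that $\Dbcoh(U)$ is a Verdier quotient of $\Dbcoh(X)$ \cite[Lemma 2.2]{Orlov}. This only moves the work into the citations. The usual direct proof of the extension theorem first realizes a perfect complex on a quasi-affine open $U$ as a summand of one that extends, using approximation and a bound on the cohomological dimension of $U$. It then lifts morphisms defined over $U$, such as the resulting idempotent, through a colimit argument. Neeman's proof \cite{Neeman} goes through Bousfield localization of compactly generated categories.

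    None of this is needed above. The only morphisms we lift are defined over a local ring $R_p$, where lifting means clearing one denominator. Projective modules over $R_p$ are free, so no idempotent arises. Finally, the construction produces an actual morphism to $E^{(n)}$ on $X$, so there is no need for a Verdier quotient or for extending coherent complexes from an open subset.
\end{remark}

\begin{thebibliography}{BILMP23}

\bibitem[BILMP23]{BILMP}
M.~R. Ballard, S.~B. Iyengar, P.~Lank, A.~Mukhopadhyay, and J.~Pollitz, \emph{High Frobenius pushforwards generate the bounded derived category}, arXiv:2303.18085.

\bibitem[BVdB03]{BVdB}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[Che10]{Chen}
X.-W. Chen, \emph{Unifying two results of Orlov on singularity categories}, Abh. Math. Semin. Univ. Hambg. \textbf{80} (2010), 207--212; arXiv:1002.3467.

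\bibitem[DL24]{DL}
S.~Dey and P.~Lank, \emph{D\'{e}vissage for generation in derived categories}, arXiv:2401.13661.

\bibitem[JYZ23]{JYZ}
H.~Jin, D.~Yang, and G.~Zhou, \emph{A localisation theorem for singularity categories of proper dg algebras}, arXiv:2302.05054.

\bibitem[Kra05]{Krause}
H.~Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem[Nee92]{Neeman}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'{E}cole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem[Orl11]{Orlov}
D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011), 206--217; arXiv:0901.1859.

\bibitem[Sch03]{Schoutens}
H.~Schoutens, \emph{Projective dimension and the singular locus}, Comm. Algebra \textbf{31} (2003), 217--239.

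\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ste13]{Stevenson}
G.~Stevenson, \emph{Support theory via actions of tensor triangulated categories}, J. Reine Angew. Math. \textbf{681} (2013), 219--254.

\bibitem[Tak14]{Takahashi}
R.~Takahashi, \emph{Reconstruction from Koszul homology and applications to module and derived categories}, Pacific J. Math. \textbf{268} (2014), 231--248; arXiv:1210.1982.

\bibitem[TT90]{TT}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Progr. Math. \textbf{88}, Birkh\"{a}user, 1990, 247--435.

\end{thebibliography}

\end{document}
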